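\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\aut}{\operatorname{aut}}
\newcommand{\ee}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}

\title{Law of the Iterated Logarithm for sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The classical \emph{law of the iterated logarithm} (LIL) says that the normalized partial sums $X_n^*$ of an iid sequence satisfy $\limsup X_n^*/\sqrt{2\log\log n}=1$ almost surely. Ferber, Montealegre and Vu proved the same for the number of copies of a fixed graph $H$ in a growing random graph of constant density. They asked for which densities it holds when the edge $ij$ has probability $p_{\max\{i,j\}}$.

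We answer this for every fixed graph or uniform hypergraph $H$ and every non-increasing sequence $(p_n)$. The upper limit is almost surely $\sqrt\gamma$, where
\[
\gamma=\limsup_{n\to\infty}\frac{\log\log(3+np_n^{m(H)})}{\log\log n}
\]
and $m(H)$ is the maximum density of a subgraph of $H$. For regular sequences we also find the correct normalization throughout the range in which $X_n^*$ is unbounded. At constant density we prove a LIL for the number of copies of any sequence of bounded degree hypergraphs. This settles the open case of loose Hamilton cycles in $3$-uniform hypergraphs.
\end{abstract}

\section{Introduction}

For a random variable $X$ write $X^*=(X-\E X)/\sqrt{\Var X}$. Let $X_n$ be the $n$th partial sum of an iid sequence with finite positive variance. The \emph{central limit theorem} (CLT) describes $X_n^*$ at one large time. The \emph{law of the iterated logarithm} (LIL) \cite{Khinchin,Kolmogorov,HW} describes its extremes along the whole sequence:
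\begin{equation}\label{LIL}
\Pr\left[\limsup_{n\to\infty}\frac{X_n^*}{\sqrt{2\log\log n}}=1\right]=1.
\end{equation}

For subgraph counts in random graphs, the range of the CLT is known exactly. Let $m(H)$ be the maximum of $e(F)/v(F)$ over the subgraphs $F$ of $H$.

\begin{theorem}[Ruci\'nski \cite{Rucinski}]\label{thm:ruc}
Let $H$ be a fixed graph with at least one edge, and let $X_n$ count its copies in $G(n,p)$, where $p=p(n)$. Then $X_n^*$ tends in distribution to $N(0,1)$ if and only if $np^{m(H)}\to\infty$ and $n^2(1-p)\to\infty$.
\end{theorem}

A LIL requires all the graphs to live on one probability space. Fix $k\ge2$ and a sequence $(p_n)$ in $(0,1)$. Make each $k$-subset $e$ of $\mathbb N$ an edge with probability $p_e:=p_{\max e}$, independently, and let $G_n$ be the $k$-uniform hypergraph ($k$-graph) induced on $[n]$. Ferber, Montealegre and Vu treated constant sequences.

\begin{theorem}[\cite{FMV}]\label{thm:fmv}
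Let $p_n=p$ be constant. For $k=2$, the number of copies of a fixed graph in $G_n$ satisfies \eqref{LIL}. For $k\ge4$, so does the number of loose Hamilton cycles, with $n$ restricted to multiples of $k-1$.
\end{theorem}

They also proved a LIL for the logarithm of the number of Hamilton cycles in graphs and of perfect matchings in bipartite graphs; see \cite{JLMS} for spanning trees. They asked for which sequences $p_n\to0$ the LIL holds, and whether it holds for loose Hamilton cycles when $k=3$.

For $k=2$, the choice $p_n=c/n$ gives the uniformly grown random graph, which goes back to Dubins (see \cite{BJR}), and $p_n=n^{-\alpha}$ was studied by Elwes \cite{Elwes}. Distributional results on subgraph counts in the related uniform attachment model appear in \cite{BHJL}, and laws of the iterated logarithm for sparse geometric models in \cite{ST}. We know of no earlier LIL for general subgraph counts in $G_n$ with $p_n\to0$.

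Call $(p_n)$ \emph{admissible} if $\sup p_n<1$ and there is a constant $C$ with $p_n\le Cp_t$ for all $t\le n$. Every non-increasing sequence is admissible. Let $H$ be a fixed $k$-graph with at least one edge, and let $X_n$ be the number of copies of $H$ in $G_n$. Our main result answers the first question for these counts.

\begin{theorem}\label{thm:main}
Let $(p_n)$ be admissible and put
\[
\gamma=\limsup_{n\to\infty}\frac{\log\log(3+np_n^{m(H)})}{\log\log n}\in[0,1].
\]
Then almost surely, for both choices of sign,
\[
\limsup_{n\to\infty}\frac{\pm X_n^*}{\sqrt{2\log\log n}}=\sqrt\gamma .
\]
In particular, $X_n$ satisfies \eqref{LIL} if and only if $\gamma=1$.
\end{theorem}

For example, $p_n\asymp n^{-1/m(H)}\exp((\log n)^\beta)$ with $0<\beta<1$ gives the constant $\sqrt\beta$. So the condition of Theorem~\ref{thm:ruc} does not imply \eqref{LIL}.

Second, we look for the right normalization when $\gamma=0$. Let $\Psi_n$ be the minimum, over subgraphs $F\subseteq H$ with at least one edge, of the expected number of copies of $F$ in $G_n$. In $G(n,p)$ the corresponding quantity tends to infinity exactly when $np^{m(H)}$ does. Call $(p_n)$ \emph{regular} if $p_n\asymp f(n)$ for large $n$, where $f$ belongs to a Hardy field (see Section~\ref{sec:tools}). This includes every $f$ built from $x$ and real constants by arithmetic operations, $\exp$ and $\log$.

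\begin{theorem}\label{thm:window}
Let $(p_n)$ be admissible. The following hold almost surely.
\begin{enumerate}[(a)]
\item If $\Psi_n$ is bounded, then $X_n^*$ is bounded.
\item If $\Psi_n\to\infty$, then $\limsup|X_n^*|/\sqrt{2\log\log\Psi_n}\le1$.
\item If $\Psi_n\to\infty$ and $(p_n)$ is regular, then $\limsup\pm X_n^*/\sqrt{2\log\log\Psi_n}=1$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:power}
Let $p_n\asymp n^{-\alpha}$ with $\alpha>0$. If $\alpha<1/m(H)$, then \eqref{LIL} holds. If $\alpha=1/m(H)$, it holds with $\log\log\log n$ in place of $\log\log n$. If $\alpha>1/m(H)$, then $X_n^*$ is almost surely bounded.
\end{corollary}

One might hope that monotonicity is enough in part (c). It is not.

\begin{theorem}\label{thm:example}
Let $k=2$ and let $H$ be a triangle with a pendant edge. There is a non-increasing sequence $(p_n)$ such that $\Psi_n\to\infty$ and $X_n^*/\sqrt{\log\log\Psi_n}\to0$ almost surely.
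\end{theorem}

At constant density, $X_n^*$ follows the normalized number of edges. In the sparse case the variance may come from other subgraphs of $H$, which change with $n$ and may sit on vertices much older than $n$. The main new ingredient is Lemma~\ref{lem:decomp}. It splits $X_n-\E X_n$ into boundedly many polynomials whose coefficients, after rescaling, are monotone in $n$. This gives a maximal inequality without any asymptotic formula for the variance.

Finally, we return to constant density and allow $H$ to grow with $n$. Let $E_n$ be the number of edges of $G_n$.

\begin{theorem}\label{thm:dense}
Fix $k\ge2$, $\Delta\ge1$ and $p_n=p\in(0,1)$. Let $n$ run through an infinite arithmetic progression, and let $H_n$ be any $k$-graph with at most $n$ vertices, $e_n\ge1$ edges and maximum degree at most $\Delta$. Let $X_n$ count the copies of $H_n$ in $G_n$, and put
\[
s_n^2=\frac{(1-p)e_n^2}{p\binom nk},\qquad Y_n=\log\max\{X_n,1\},\qquad \widetilde Y_n=\frac{Y_n-\log\E X_n+s_n^2/2}{s_n}.
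\]
Then $\|\widetilde Y_n-E_n^*\|_r=O(n^{-1/2})$ for every fixed $r\ge2$, and $\limsup\pm\widetilde Y_n/\sqrt{2\log\log n}=1$ almost surely. If $k\ge3$, both statements also hold with $X_n^*$ in place of $\widetilde Y_n$.
\end{theorem}

Taking $k=3$ and $H_n$ a loose Hamilton cycle answers the second question of \cite{FMV}. The comparison with $E_n$ is an idea of Janson \cite{Janson}, also used in \cite{FMV}; we obtain it in every $L^r$ by hypercontractivity.

\begin{remark}
The case $r=2$ gives $\E Y_n=\log\E X_n-s_n^2/2+O(s_nn^{-1/2})$ and $\Var Y_n\sim s_n^2$. Together with Remark~\ref{rem:bip}, this confirms the conjecture in \cite{FMV} that their normalizing constants approximate the mean and variance of the logarithmic counts, with $\log0$ read as $0$.
\end{remark}

Some monotonicity is needed in Theorem~\ref{thm:main}. Let $H=K_2$ and $p_n=n^{-3}/2$, except that $p_n=n^{-1/2}$ at times $n_j$ with $\log\log n_j\ge j^3$. Then $\gamma=1$. However, almost surely only finitely many edges arrive at other times, and $|X_{n_j}^*|\le j$ eventually, so $X_n^*=o(\sqrt{\log\log n})$. We do not treat spanning subgraphs in the sparse model, nor do we find the normalization for irregular sequences with $\gamma=0$.

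\vskip2mm
\noindent{\bf Notation.}
\begin{itemize}
\item We write $h=v(H)$, $m=m(H)$, $\mu_n=\E X_n$ and $\sigma_n^2=\Var X_n$, and we assume $n\ge h$. Isolated vertices multiply $X_n$ by a deterministic factor, so we assume that $H$ has none. We identify subgraphs with their edge sets; $V(S)$ is the set of vertices covered by $S$.
\item $x\lesssim y$ means $x=O(y)$, and $x\asymp y$ means $x\lesssim y\lesssim x$. Constants may depend on $H$, on $(p_n)$, and on fixed parameters such as the order $r$ of an $L^r$ norm $\|\cdot\|_r$.
\item $q_n=q(n)=\sup_{t\ge n}p_t$, and $q(0)=1$. Thus $q$ is non-increasing and $q_n\asymp p_n$.
\item $\omega_e$ is the indicator of the edge $e$ and $\xi_e=\omega_e-p_e$. For a set $S$ of $k$-sets, $\xi_S=\prod_{e\in S}\xi_e$ and $p^S=\prod_{e\in S}p_e$.
\end{itemize}

{\bf Organization of the paper.} Section~\ref{sec:tools} lists the tools. Theorems~\ref{thm:main}, \ref{thm:window}, \ref{thm:example} and \ref{thm:dense} are proved in Sections~\ref{sec:main} to~\ref{sec:dense}, in this order. Section~\ref{sec:decomp} proves the decomposition lemma, and the Appendix proves two general lemmas on polynomials in the $\xi_e$.

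\section{Tools}\label{sec:tools}

We use four classical inequalities.

\begin{theorem}[Bonami \cite{Bonami}]\label{bonami}
Let $\epsilon_e$ be independent uniform signs, $\epsilon_S=\prod_{e\in S}\epsilon_e$ and $r\ge2$. Then $\|\sum_Sc_S\epsilon_S\|_r^2\le\sum_S(r-1)^{|S|}c_S^2$.
\end{theorem}

We combine it with the usual symmetrization \cite{dlPG}. If $\omega'$ is an independent copy of $\omega$, then $\xi_S=\E[\prod_{e\in S}(\omega_e-\omega'_e)\mid\omega]$. By Jensen's inequality, the expectation of a convex function of $(\xi_S)_S$ therefore does not decrease when each $\xi_e$ is replaced by $\epsilon_e\eta_e$. Here the $\eta_e=|\omega_e-\omega_e'|$ are independent indicators of mean at most $2p_e$, independent of the signs. In particular, Theorem~\ref{bonami} holds with $\xi_S$ in place of $\epsilon_S$.

\begin{theorem}[M\'oricz \cite{Moricz}]\label{moricz}
Let $r>2$ and $u_1\le\dots\le u_N$. If $\E|W_j-W_i|^r\le(u_j-u_i)^{r/2}$ for all $i<j$, then $\E\max_j|W_j-W_1|^r\le C_r(u_N-u_1)^{r/2}$.
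\end{theorem}

\begin{theorem}[FKG inequality \cite{FKG}]\label{fkg}
Let $\nu$ be a probability measure on a finite distributive lattice with $\nu(y\vee y')\nu(y\wedge y')\ge\nu(y)\nu(y')$. Then any two non-decreasing functions have non-negative covariance under $\nu$.
\end{theorem}

\begin{theorem}[Slepian \cite{Slepian}]\label{slepian}
If $Z_1,\dots,Z_J$ are jointly gaussian, each $N(0,1)$, with pairwise correlations at most $\eps\in(0,1)$, then $\max_jZ_j$ stochastically dominates $\sqrt\eps\,\zeta_0+\sqrt{1-\eps}\max_{1\le j\le J}\zeta_j$, where the $\zeta_j$ are iid $N(0,1)$.
\end{theorem}

A \emph{Hardy field} is a field of germs at $+\infty$ of differentiable real functions that is closed under differentiation. Each element eventually has constant sign, and so is eventually monotone.

\begin{theorem}[see \cite{Bourbaki,Rosenlicht}]\label{hardy}
Every Hardy field lies in one that contains $\mathbb R$ and is closed under primitives, exponentials, and logarithms of positive elements.
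\end{theorem}

A \emph{kernel} is a finitely supported function $a$, real or vector valued, on the sets $S$ of $k$-sets with $1\le|S|\le e(H)$. With $|\cdot|$ the Euclidean norm, put
\[
I(a)=\sum_Sa(S)\xi_S,\quad \|a\|^2=\sum_S|a(S)|^2p^S,\quad \|a\|_\infty=\max_S|a(S)|,\quad a^\uparrow(T)=\sum_{S\supseteq T}|a(S)|p^{S\setminus T}.
\]
We regard $a^\uparrow$ as a kernel, so $T\ne\emptyset$. The next two lemmas are proved in the Appendix. The second uses Stein's method in the form given by Barbour, Karo\'nski and Ruci\'nski \cite{BKR}.

\begin{lemma}\label{lem:max}
Let $a_1\le\dots\le a_N$ be real kernels and $b=a_N-a_1$. For every even $r\ge4$,
\[
\Big\|\max_j|I(a_j)-I(a_1)|\Big\|_r^2\lesssim\|b\|^2+\|(b^2)^\uparrow\|_\infty .
\]
\end{lemma}

\begin{lemma}\label{lem:normal}
Let $a$ be an $\mathbb R^J$-valued kernel, and let $Z$ be a centered gaussian vector with the covariance of $I(a)$. If the first three derivatives of $f\in C^3(\mathbb R^J)$ have operator norm at most $1$, then
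\[
|\E f(I(a))-\E f(Z)|\lesssim(1+\|a^\uparrow\|^2)\,\|a\|_\infty^{1/3},
\]
with a constant that does not depend on $J$.
\end{lemma}

We apply these to the orthogonal expansion of $X_n$ (see \cite{JansonMem}). Substituting $\omega_e=p_e+\xi_e$ gives
\[
X_n-\mu_n=I(g_n),\qquad g_n(S)=\sum_{H'\supseteq S}p^{H'\setminus S},
\]
where $H'$ runs over the copies of $H$ in the complete $k$-graph on $[n]$. We have
\begin{equation}\label{basic}
\|g_n\|\asymp\sigma_n,\qquad g_n^\uparrow\le2^{e(H)}g_n,\qquad \sum_Sg_n(S)p^S\le2^{e(H)}\mu_n\lesssim\sigma_n\sqrt{\Psi_n}.
\end{equation}
The first relation uses orthogonality and $\sup p_n<1$. For the last, let $F$ attain $\Psi_n$; then $\mu_n\le\sum_{S\cong F}g_n(S)p^S\le\|g_n\|\sqrt{\Psi_n}$ by Cauchy--Schwarz. We measure the influence of $G_t$ on $X_n$ by
\[
\kappa(t,n)=\sigma_n^{-2}\sum_{V(S)\subseteq[t]}g_n(S)^2p^S\ \ge\ \Var\E[X_n^*\mid G_t].
\]
The key lemma is the following. We prove it in Section~\ref{sec:decomp}.

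\begin{lemma}\label{lem:decomp}
There are a finite set $\mathcal T$, numbers $D_{\tau,n}>0$ and kernels $w^\pm_{\tau,n}$ $(\tau\in\mathcal T,\ n\ge h)$ such that
\[
g_n=\sum_{\tau\in\mathcal T}D_{\tau,n}(w^+_{\tau,n}-w^-_{\tau,n}),
\]
each $w^\pm_{\tau,n}(S)$ is non-decreasing in $n$, and
\[
0\le w^-_{\tau,n}\le w^+_{\tau,n}\le2^h,\qquad D_{\tau,n}w^+_{\tau,n}\lesssim g_n,\qquad D_{\tau,n}\lesssim\|g_n\|_\infty\lesssim\sigma_n\sqrt{\kappa(h,n)}\lesssim\sigma_n .
\]
\end{lemma}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

For a sequence $d=(d_1,\dots,d_l)$ of non-negative integers with sum $|d|$, and for $\rho>0$, put
\[
A_d(t,n)=\sum_{t<x_1<\dots<x_l\le n}\ \prod_{i=1}^lq(x_i)^{d_i},\qquad A_d(n)=A_d(0,n),\qquad \Lambda_\rho(n)=\sum_{t=1}^nq_t^\rho .
\]
For the empty sequence, $A_d=1$. For a concatenation, $A_{d'd''}(n)\le A_{d'}(n)A_{d''}(n)$. Call $d$ \emph{$\rho$-sparse} if each non-empty prefix has average at most $\rho$.

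The \emph{back-degree sequence} $d$ of a vertex-ordered $k$-graph records, for each vertex, the number of edges in which it comes last. The expected number of order-preserving copies in $G_n$ is then of order $A_d(n)$. Let $\mathcal D$ be the finite set of back-degree sequences of ordered unions $H_1\cup H_2$ of two copies of $H$, possibly equal, that share an edge. The following estimates are proved in Section~\ref{sec:estimates}.

\begin{lemma}\label{lem:est}
Let $h\le t\le n$.
\begin{enumerate}[(i)]
\item Let $d$ have length $l\ge1$. If $d$ is $\rho$-sparse, then $A_d(n)-A_d(t,n)\le q_n^{|d|-\rho l}\Lambda_\rho(t)\Lambda_\rho(n)^{l-1}$. If every non-empty suffix of $d$ has average at least $\rho$, then $A_d(n)\le\Lambda_\rho(n)^l$.
\item $\max_{s\le n}sq_s^m\lesssim\Psi_n\lesssim\Lambda_m(n)^h$.
\item $\sigma_n^2\asymp\sum_{d\in\mathcal D}A_d(n)$ and $\kappa(t,n)\sigma_n^2\lesssim\sum_{d\in\mathcal D}\big(A_d(n)-A_d(t,n)\big)$.
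\item If $d'd''\in\mathcal D$ and $|d'|>0$, then $A_{d''}(t,n)\lesssim\sigma_n^2/\Psi_t$.
\end{enumerate}
\end{lemma}

\subsection{Upper bound}

Since $\Lambda_m(n)\lesssim(\log n)\max_{s\le n}sq_s^m$, Lemma~\ref{lem:est}(ii) gives $\log\log(3+\Psi_n)\le(\gamma+o(1))\log\log n$. So the next proposition implies the upper bound in Theorem~\ref{thm:main}, and the whole theorem when $\gamma=0$.

\begin{proposition}\label{prop:upper}
Parts (a) and (b) of Theorem~\ref{thm:window} hold.
\end{proposition}

\begin{proof}
In the notation of Lemma~\ref{lem:decomp}, put
\[
\lambda_{\tau,n}=\sigma_n/D_{\tau,n},\qquad W_{\tau,n}=I(w^+_{\tau,n}-w^-_{\tau,n}),\qquad R_{\tau,n}=\|w^+_{\tau,n}\|^2+\|w^-_{\tau,n}\|^2 .
\]
Then $X_n^*=\sum_\tau W_{\tau,n}/\lambda_{\tau,n}$, and $R_{\tau,n}$ is non-decreasing in $n$. We drop $\tau$ when it is fixed. Lemma~\ref{lem:decomp} and \eqref{basic} give
\begin{equation}\label{Rbounds}
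\lambda_n\gtrsim1,\qquad R_n\lesssim\lambda_n^2,\qquad R_n\lesssim\sum_Sw^+_n(S)p^S\lesssim\lambda_n\sqrt{\Psi_n},\qquad \|(w_n^+)^\uparrow\|_\infty\lesssim\lambda_n .
\end{equation}
Apply Lemma~\ref{lem:max} to $w^+$ and to $w^-$, noting that $\|w_b^\pm-w_a^\pm\|^2\le\|w_b^\pm\|^2-\|w_a^\pm\|^2$ for $a\le b$. For even $r\ge4$ we get
\begin{equation}\label{osc}
\Big\|\max_{a\le n\le b}|W_n-W_a|\Big\|_r^2\lesssim R_b-R_a+\lambda_b,\qquad
\Big\|\max_{n\le b}|W_n|\Big\|_r^2\lesssim R_b+\lambda_b .
\end{equation}
Given a set of times and an integer $i$, let $M_i$ be the supremum of $|W_n|/\lambda_n$ over the times in the set with $2^i\le\lambda_n<2^{i+1}$. Only $i\ge-O(1)$ occur. Letting $b$ run through these times in \eqref{osc} gives
\begin{equation}\label{Mi}
\|M_i\|_r^2\lesssim2^{-i}+\sup R_n/\lambda_n^2,
\end{equation}
with the supremum over the same times.

If $\Psi_n$ is bounded, take the set of all times. By \eqref{Rbounds} and \eqref{Mi}, $\|M_i\|_4\lesssim2^{-i/2}$. Hence $\sum_iM_i<\infty$ almost surely, which proves (a).

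Now let $\Psi_n\to\infty$ and fix $0<\eps<1/2$. For large $J$ consider the finite set $\mathcal N=\{n:\Psi_n\le\ee^J\}$. We claim that
\begin{equation}\label{goal}
\Pr\Big[\max_{n\in\mathcal N}|X_n^*|>(1+2\eps)\sqrt{2\log J}\Big]\lesssim(\log J)^{-2}.
\end{equation}
Part (b) follows by the Borel--Cantelli lemma along $J=2^j$. Put $\delta=J^{-\eps/(2|\mathcal T|+1)}$ and fix an even $r\ge12$ with $\delta^{r/2}\le J^{-2}$. At a time $n\in\mathcal N$, call $\tau$
\begin{itemize}
\item \emph{small} if $\lambda_{\tau,n}<J^6$;
\item \emph{negligible} if $\lambda_{\tau,n}\ge J^6$ and $R_{\tau,n}\le\delta^2\lambda_{\tau,n}^2$;
\item \emph{active} otherwise.
\end{itemize}

\emph{Small terms.} Apply \eqref{Mi} to the times at which $\tau$ is small. There are $O(\log J)$ values of $i$, and $\|M_i\|_{12}\lesssim1$. Outside an event of probability $O((\log J)^{-2})$, every small term is therefore at most $(\log J)^{1/4}$ in absolute value.

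\emph{Negligible terms.} Apply \eqref{Mi} to the times at which $\tau$ is negligible. For the $O(J)$ values of $i$ with $2^i\le\ee^J$ we have $\|M_i\|_r\lesssim\delta$. For the others, \eqref{Rbounds} gives $\|M_i\|_4^2\lesssim2^{-i}\ee^{J/2}$. Outside an event of probability $O(J\delta^r+\ee^{-J})=O(1/J)$, every negligible term is at most $1$ in absolute value.

\emph{Active terms.} Let $U_n$ be the sum of the terms that are active at time $n$. Its kernel lies between $0$ and $g_n/\sigma_n$, and its values are $O(J^{-6})$. Hence $\Var U_n\le1$. Lemma~\ref{lem:normal}, applied to a smooth cutoff, gives
\begin{equation}\label{tail}
\Pr[|U_n|>x+1]\lesssim\ee^{-x^2/2}+J^{-2}\qquad(x\ge0).
\end{equation}
For active $\tau$, \eqref{Rbounds} implies $\lambda_n\le\ee^J$, $1+R_n<\ee^{3J}$ and $1\lesssim\lambda_n^2/(1+R_n)\le\delta^{-2}$. Partition $\mathcal N$ into classes according to the set of active indices and the two vectors
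\[
\Big(\big\lfloor\delta^{-1}\min\{\log(1+R_{\tau,n}),3J\}\big\rfloor\Big)_{\tau\in\mathcal T},\qquad
\Big(\Big\lfloor\delta^{-1}\log\frac{\lambda_{\tau,n}^2}{1+R_{\tau,n}}\Big\rfloor\Big)_{\tau\text{ active}} .
\]
Every coordinate of the first vector is non-decreasing in $n$, so this vector takes only $O(J/\delta)$ values. The second takes $O(\delta^{-2|\mathcal T|})$ values. Thus there are $O(J^{1+\eps})$ classes.

Within a class, $1+R_n$ and $\lambda_n$ vary by a factor $1+O(\delta)$ for each active $\tau$. Let $a$ and $b$ be the first and last times of the class. Then $R_b-R_a+\lambda_b\lesssim\delta\lambda_a^2$, and \eqref{osc} gives $\|W_a\|_r\lesssim\lambda_a$. By \eqref{osc} again, the maximum of $|U_n-U_a|$ over the class has $L^r$ norm $O(\sqrt\delta)$. So it exceeds $1$ with probability $O(J^{-2})$. Using \eqref{tail} at the first time of each class,
\[
\Pr\Big[\max_{n\in\mathcal N}|U_n|>(1+\eps)\sqrt{2\log J}+2\Big]\lesssim J^{1+\eps}\big(J^{-(1+\eps)^2}+J^{-2}\big)\lesssim J^{-\eps}.
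\]
The three estimates together prove \eqref{goal}.
\end{proof}

\subsection{Lower bound}

We first reduce the problem to finding many nearly uncorrelated times.

\begin{lemma}\label{lem:lower}
Let $0<\eps<1$. Suppose we are given a sequence of finite sets $\mathcal M$ of times, of sizes $J\to\infty$, such that $\kappa(t,n)\le\eps^2$ for all $t<n$ in $\mathcal M$ and $\kappa(h,n)\le J^{-24}$ for all $n\in\mathcal M$. Then almost surely $\max_{n\in\mathcal M}X_n^*>(1-\eps)\sqrt{2\log J}$ for infinitely many of these sets. The same holds for $-X_n^*$.
\end{lemma}

\begin{proof}
Let $Z$ be a centered gaussian vector with the covariance of $(X_n^*)_{n\in\mathcal M}$. For $t<n$ we have $\E X_t^*X_n^*\le\sqrt{\kappa(t,n)}\le\eps$. Put $x=(1-\eps)\sqrt{2\log J}$. Since $\sqrt{1-\eps}>1-\eps$, Theorem~\ref{slepian} gives $\Pr[\max Z_n\le x+1]\to0$.

The kernel $a=(g_n/\sigma_n)_{n\in\mathcal M}$ has $\|a^\uparrow\|\lesssim J$ by \eqref{basic}, and $\|a\|_\infty\lesssim J^{1/2-12}$ by Lemma~\ref{lem:decomp}. Let $\phi:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. The first three derivatives of $f(y)=\prod_n\phi(y_n-x)$ have norm $O(J^{3/2})$. By Lemma~\ref{lem:normal},
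\[
\Pr\Big[\max_{n\in\mathcal M}X_n^*\le x\Big]\le\Pr[\max Z_n\le x+1]+O(J^{-1/3})\to0 .
\]
Events whose probabilities tend to $1$ almost surely occur infinitely often. The proof for $-X_n^*$ is identical.
\end{proof}

Suppose that $\gamma>0$. Let $m=\rho_0<\dots<\rho_b$ be the fractions that are at least $m$ and have numerator at most $2e(H)$ and denominator at most $2h$. For large $N$ put
\[
L_a=\log\max\Big\{\log N,\ \max_{t\le N}tq_t^{\rho_a}\Big\}\quad(0\le a\le b),\qquad L_{b+1}=\log\log N .
\]
Let $N\to\infty$ along a sequence on which $L_0\ge(\log N)^{\gamma-o(1)}$. Since $L_0/L_{b+1}\to\infty$, there is a least $a\le b$ with $L_a\ge16hL_{a+1}$. Put $\rho=\rho_a$ and $L=L_a$. Then $L\ge(16h)^{-b}L_0$, and $\max_{t\le N}tq_t^\rho=\ee^L$.

Put $K=(\log N)^{4h}$. For $1\le j\le L/\log K$, let $n_j$ be the least $t$ with $tq_t^\rho\ge K^j$. The quantity $tq_t^\rho$ at most doubles in one step, so it is at most $2K^j$ for all $t\le n_j$. Hence $K\le n_1<n_2<\dots\le N$ and $\Lambda_\rho(n_j)\lesssim K^j\log N$. Let
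\[
\mathcal M=\{n_j:K^{j-1}\ge\ee^{L/2}\},\qquad J=|\mathcal M|\asymp L/\log\log N .
\]
Thus $J\ge(\log N)^{\gamma-o(1)}$. Fix $n=n_j\in\mathcal M$ and $1\le i<j$. We bound $\kappa(n_i,n)$.

First let $d$ be $\rho$-sparse, of length $1\le l\le2h$. We have $A_d(n)\ge\binom nlq_n^{|d|}\gtrsim q_n^{|d|-\rho l}K^{jl}$. So Lemma~\ref{lem:est}(i) gives
\begin{equation}\label{sparse}
A_d(n)-A_d(n_i,n)\lesssim K^{i-j+1/2}A_d(n).
\end{equation}
This is trivially true for empty $d$ as well.

Next let $d\in\mathcal D$ not be $\rho$-sparse. Write $d=d'd''$, where $d'=(d_1,\dots,d_u)$ is the shortest prefix that maximizes $d_1+\dots+d_u-\rho u$. Then $|d'|>0$, the sequence $d''$ is $\rho$-sparse, and every non-empty suffix of $d'$ has average greater than $\rho$. These averages are among our fractions, so $a<b$ and they are at least $\rho_{a+1}$. By Lemma~\ref{lem:est}(i),
\[
A_{d'}(n)\lesssim(\ee^{L_{a+1}}\log N)^{2h}\le\ee^{4hL_{a+1}}\le\ee^{L/4}.
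\]
Since $\rho\ge m$, Lemma~\ref{lem:est}(ii) gives $\Psi_{n_{j-1}}\gtrsim K^{j-1}\ge\ee^{L/2}$. By \eqref{sparse} and Lemma~\ref{lem:est}(iv),
\[
A_{d''}(n)\le2A_{d''}(n_{j-1},n)\lesssim\ee^{-L/2}\sigma_n^2 .
\]
Thus $A_d(n)\lesssim\ee^{-L/4}\sigma_n^2$.

Lemma~\ref{lem:est}(iii) now yields
\[
\kappa(n_i,n_j)\lesssim K^{i-j+1/2}+\ee^{-L/4}=o(1),\qquad \kappa(h,n_j)\le\kappa(n_1,n_j)\lesssim\ee^{-L/4}=o(J^{-24}).
\]
So Lemma~\ref{lem:lower} applies for every $\eps$. All times in $\mathcal M$ lie between $K$ and $N$, and $\log J\ge(\gamma-o(1))\log\log N$. This proves the lower bound in Theorem~\ref{thm:main}. \qed

\subsection{Estimates for the variances}\label{sec:estimates}

\begin{proof}[Proof of Lemma~\ref{lem:est}]
(i) Let $x_0=0<x_1<\dots<x_l\le x_{l+1}=n$. Put $\theta_i=\sum_{j\le i}(\rho-d_j)$ and $\theta_i'=\sum_{j\ge i}(d_j-\rho)$. Summation by parts gives
\[
\prod_{i=1}^lq(x_i)^{d_i-\rho}
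=q_n^{-\theta_l}\prod_{i=1}^l\Big(\frac{q(x_{i+1})}{q(x_i)}\Big)^{\theta_i}
=\prod_{i=1}^l\Big(\frac{q(x_i)}{q(x_{i-1})}\Big)^{\theta_i'} .
\]
All the ratios are at most $1$. In the first case every $\theta_i\ge0$, so the product is at most $q_n^{|d|-\rho l}$. In the second case every $\theta_i'\ge0$, so it is at most $1$. Multiply by $\prod q(x_i)^\rho$ and sum, noting that $A_d(n)-A_d(t,n)$ is the sum over $x_1\le t$.

(ii) For $s\ge h$, the expected number of copies of $F\subseteq H$ in $G_s$ is at least a constant times $s^{v(F)}q_s^{e(F)}\ge(sq_s^m)^{v(F)}$. Since $\Psi$ is positive and non-decreasing, the lower bound follows. For the upper bound choose $F$ with $e(F)=mv(F)$. Every back-degree sequence of $F$ is $m$-sparse, so (i) with $t=n$ gives $\Psi_n\lesssim\Lambda_m(n)^{v(F)}\lesssim\Lambda_m(n)^h$.

(iii) If two copies $H_1,H_2$ share an edge, the covariance of their indicators is of order $p^{H_1\cup H_2}$; otherwise it is zero. This gives the first claim. For the second, $g_n(S)^2p^S\le\sum_{H_1,H_2\supseteq S}p^{H_1\cup H_2}$. Each pair arises from at most $2^{e(H)}$ sets $S$, and if $V(S)\subseteq[t]$ then the first vertex of $H_1\cup H_2$ is at most $t$.

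(iv) For $U\subseteq V(H)$ put
\[
Q_U=\sum_y\ \prod_{e\in H,\ e\not\subseteq U}q\big(\max y(e\setminus U)\big),
\]
where $y$ runs over the injections of $V(H)\setminus U$ into $\{t+1,\dots,n\}$. Suppose that the set $F$ of edges of $H$ inside $U$ is non-empty. Every copy $S$ of $F$ in $[t]$ comes from an injection $U\to[t]$, since $t\ge h$. Hence $g_n(S)\gtrsim Q_U$, and summing over $S$ gives
\begin{equation}\label{QU}
\sigma_n^2\gtrsim\Psi_tQ_U^2 .
\end{equation}
Let $H_1\cup H_2$ be an ordered union with sequence $d'd''$, and let $U$ be the initial segment corresponding to $d'$. It contains an edge, say of $H_1$. Put $U_1=U\cap V(H_1)$ and $U_2=(U\cup V(H_1))\cap V(H_2)$. Each $U_i$ contains an edge of $H_i$, and the two sets $V(H_i)\setminus U_i$ partition the complement of $U$.

A term of $A_{d''}(t,n)$ corresponds to an injection $y$ of this complement, and has one factor $q(\max y(e\setminus U))$ for each edge $e\not\subseteq U$. Keep only the edges $e\in H_i$ with $e\not\subseteq U_i$, for $i=1,2$. These two families are disjoint, and the factor of such an edge is at most $q(\max y(e\setminus U_i))$. Identifying each $H_i$ with $H$, we get $A_{d''}(t,n)\le Q_{U_1}Q_{U_2}$, and \eqref{QU} completes the proof.
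\end{proof}

\section{Proof of Theorem \ref{thm:window}}

By Proposition~\ref{prop:upper}, only the lower bound in (c) remains. We show that for some $c>0$,
\begin{equation}\label{decor}
\Psi_{n+1}\lesssim\Psi_n\qquad\text{and}\qquad\kappa(t,n)\lesssim(\Psi_t/\Psi_n)^c\quad(h\le t\le n).
\end{equation}
This suffices. Given $\eps$, let $n_j$ be the first time with $\Psi_{n_j}\ge K^j$. Then $\Psi_{n_j}\asymp K^j$ for large $j$, with constants independent of $K$. For a large constant $K$, Lemma~\ref{lem:lower} applies to the sets $\{n_{J+1},\dots,n_{2J}\}$, and on these sets $\log\log\Psi_n=\log J+O(1)$.

The function $f$ with $p_n\asymp f(n)$ is eventually positive, bounded and monotone. If it has a positive limit, replace it by a constant. After a change on a bounded interval, $f:[0,\infty)\to(0,1]$ is continuous and non-increasing. Let $\mathbb H$ be a Hardy field as in Theorem~\ref{hardy} that contains its germ. Define
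\[
B_d(t,x)=\int_{t<x_1<\dots<x_l\le x}\prod_{i=1}^lf(x_i)^{d_i}\,\mathrm dx_1\cdots\mathrm dx_l,\qquad B_d(x)=B_d(0,x),
\]
with $B_d=1$ for empty $d$. By induction on $l$, each $B_d(x)$ has its germ in $\mathbb H$. For $n\ge l$,
\begin{equation}\label{AB}
A_d(n)\asymp B_d(n),\qquad A_d(n)-A_d(t,n)\lesssim B_d(n)-B_d(t,n).
\end{equation}
To bound the sums by the integrals, assign the cube $\prod(x_i-1,x_i]$ to the integer point $x$. Conversely, send a real point $x$ to the strictly increasing integer point $x_i'=\max\{\lfloor x_i\rfloor-l+i,\,i\}$. Fibers have bounded volume, and $x_i'\le\max\{x_i,l\}$ gives $f(x_i')\ge f(l)f(x_i)$.

Put $\psi(x)=1+\min_F\sum_dB_d(x)$, where $F$ is as in the definition of $\Psi_n$ and $d$ runs over the back-degree sequences of $F$. Then $\psi$ is increasing and $\psi(n)\asymp\Psi_n$. Its germ lies in $\mathbb H$, since the minimum is eventually attained by a single $F$. A change of variables gives $B_d(2x)\le2^lB_d(x)$, which proves the first part of \eqref{decor}.

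For non-empty $d$, the ratio $\log B_d/\log\psi$ lies in $\mathbb H$ and has a limit in $[0,\infty]$. Call $d$ \emph{slow} if the limit is $0$, and \emph{good} if it has no slow prefix. We only need the finitely many $d$ that occur as consecutive blocks in members of $\mathcal D$. Choose $0<c\le1/2$ such that $B_d/\psi^{2c}\to\infty$ whenever such a $d$ is non-empty and not slow. These ratios lie in $\mathbb H$, so they are all increasing on some interval $[x_0,\infty)$.

We claim that for good $d$ of length $l$, and $x_0\le t\le x$,
\begin{equation}\label{good}
B_d(x)-B_d(t,x)\le(2^l-1)\big(\psi(t)/\psi(x)\big)^cB_d(x).
\end{equation}
This is trivial for $l=0$. For $l\ge1$, let $d^-$ be $d$ without its last entry. By induction, the left side is
\[
B_d(t)+\int_t^x\big(B_{d^-}(y)-B_{d^-}(t,y)\big)f(y)^{d_l}\,\mathrm dy
\le B_d(t)+(2^{l-1}-1)\int_t^x\Big(\frac{\psi(t)}{\psi(y)}\Big)^cB_d'(y)\,\mathrm dy .
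\]
Monotonicity of $B_d/\psi^{2c}$ gives $B_d(t)\le(\psi(t)/\psi(x))^cB_d(x)$ and $(\psi(x)/\psi(y))^c\le(B_d(x)/B_d(y))^{1/2}$. So the last integral is at most $2(\psi(t)/\psi(x))^cB_d(x)$, and \eqref{good} follows. By \eqref{AB}, for good $d$, large $n$ and $h\le t\le n$,
\begin{equation}\label{good2}
A_d(n)-A_d(t,n)\lesssim(\Psi_t/\Psi_n)^cA_d(n).
\end{equation}
For $t<x_0$ this follows from the case $t=\lceil x_0\rceil$.

Now suppose that $d\in\mathcal D$ is not good. Remove slow prefixes one after another to write $d=d'd''$, where $d'$ is a non-empty concatenation of slow sequences and $d''$ is good, possibly empty. Then $A_{d'}(n)\le\Psi_n^{o(1)}$. A sequence of zeros is not slow, because $\psi(x)\lesssim x^h$, so $|d'|>0$.

Let $s$ be the last time with $\Psi_s\le\eta\Psi_n$, where $\eta>0$ is a small constant. Then $\Psi_s\asymp\Psi_n$. By \eqref{good2} and Lemma~\ref{lem:est}(iv),
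\[
A_{d''}(n)\le2A_{d''}(s,n)\lesssim\sigma_n^2/\Psi_n .
\]
Hence $A_d(n)\lesssim\Psi_n^{-1/2}\sigma_n^2$. Together with \eqref{good2} and Lemma~\ref{lem:est}(iii), this proves \eqref{decor}. \qed

\begin{proof}[Proof of Corollary~\ref{cor:power}]
If $\alpha<1/m$, then $\gamma=1$. If $\alpha>1/m$, then $\Psi_n$ is bounded by Lemma~\ref{lem:est}(ii). Let $\alpha=1/m$. The expected number of copies of $F\subseteq H$ with last vertex $t\ge h$ is $\gtrsim t^{v(F)-1}q_t^{e(F)}\gtrsim1/t$. Thus $\log n\lesssim\Psi_n\lesssim(\log n)^h$, and Theorem~\ref{thm:window}(c) applies.
\end{proof}

\section{Proof of Theorem \ref{thm:example}}

We construct $(p_n)$ in rounds. In each round $\Psi_n$ grows enormously, while the fluctuations of $X_n$ are governed by the triangles present at the start. All implied constants in this section are absolute.

Put $p_t=1/2$ for $t\le u_1=4$. Suppose that $p_t$ is defined up to $u=u_i$. Choose an integer $A=A_i\ge\max\{u,1/p_u\}$ with $\log\log A\ge(i+1)^5$. Put $p_t=A^{-10}/t$ for $u<t\le v$, where $v$ is the first time $n$ at which $\ell_n:=\sum_{u<t\le n}p_t$ reaches $A^4$. Put $p_t=p_v$ for $v<t\le u'=u_{i+1}:=A^{11}v$.

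The sequence is non-increasing, $u'p_{u'}=A$, and $p_t\le A/t$ for all $t\le u'$. Since $\log v\ge A^{14}$, we also have $p_t\le2t^{-0.9}$ for all $t$. As $m(H)=1$, we have $\Psi_{u'}\gtrsim A$. We will show that
\begin{equation}\label{round}
\E\max_{u\le n\le u'}|X_n^*|=O(1).
\end{equation}
By the Borel--Cantelli lemma, the maximum in round $i$ is then eventually at most $i^2$. Since $\log\log\Psi_{u_i}\gtrsim i^5$ for large $i$, the theorem follows.

Let $T$ count the triangles of $G_u$, and let $T_x$ count those containing $x$. Let $N_n$ count the copies of $H$ in $G_n$ whose triangle is not inside $[u]$. Then
\[
X_n=X_u+3\ell_nT+M_n+N_n,\qquad M_n=\sum_{x\le u}T_x\sum_{u<t\le n}\xi_{xt}.
\]
Indicators of subgraphs are non-negatively correlated. Hence $\sigma_n^2\ge\sigma_u^2+9\ell_n^2\Var T$, $\Var T\ge\E T/2$, and $\sigma_u^2\ge\mu_u/2\ge(u-3)p_u\E T/2\gtrsim\E T$. Therefore
\[
\sigma_n\gtrsim(1+\ell_n)\sqrt{\E T}\gtrsim1+\ell_n,
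\]
and the terms $X_u$ and $3\ell_nT$ contribute at most $|X_u^*|+|T^*|$ to $|X_n^*|$.

Given that a triangle is present, the expected number of triangles meeting it is $O(1+\sum_tp_t^2+\sum_{s<t}p_sp_t^2)=O(1)$. So $\sum_x\E T_x^2\lesssim\E T$, and the martingale $M_n$ satisfies $\E M_n^2\lesssim\ell_n\E T$. Doob's inequality on the ranges $2^j\le1+\ell_n<2^{j+1}$ gives $\E\max_n|M_n|/\sigma_n\lesssim\sum_{j\ge0}2^{-j/2}$.

The process $N_n$ is non-negative and non-decreasing, and $\sigma_n\gtrsim A^4$ for $n\ge v$. So it remains to show $\E N_v\lesssim1$ and $\E N_{u'}\lesssim A^4$. The expected number of triangles with last vertex $t$ is at most $Atp_t^2$. These numbers sum to $O(A^{-5})$ over $u<t\le v$. They sum to at most $A^3$ over $v<t\le u'$, since $\sum_{v<t\le u'}p_t\le A$. A triangle has $O(A^4)$ pendant edges in $G_v$ in expectation, so $\E N_v\lesssim1$.

Consider finally the copies counted by $N_{u'}$ whose last vertex $t$ exceeds $v$. Those in which $t$ is the pendant vertex contribute $O(A^3\cdot A)$. In the others, deleting $t$ leaves a path with two edges, or an edge and an isolated vertex. The expected numbers of these in $G_t$ are at most $\sum_{x\le t}A^2(1+\log(t/x))^2\lesssim A^2t$ and $At^2$, respectively. Such copies thus contribute $O(A^2tp_t^2+At^2p_t^3)=O(A^3p_t)$ for each $t$, and $O(A^4)$ in total. This proves \eqref{round}. \qed

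\section{Proof of Theorem \ref{thm:dense}}\label{sec:dense}

In this section constants depend only on $k,p,\Delta$ and $r$, and $C$ may change from line to line. Put $N=\binom nk$, $\beta=e_n/N$ and $s=s_n$. Since $1\le e_n\le\Delta n$, we have $\beta=O(1/n)$ and $n^{-k}\lesssim s^2\asymp\beta^2N\lesssim n^{2-k}$. Let $\alpha(S)$ be the probability that a uniformly random copy of $H_n$ in $[n]$ contains $S$. We compare
\[
Z=\frac{X_n}{\E X_n}=\sum_S\alpha(S)p^{-|S|}\xi_S\qquad\text{with}\qquad Z_0=\prod_e\Big(1+\frac{\beta\xi_e}p\Big)=\sum_S\beta^{|S|}p^{-|S|}\xi_S,
\]
where $S$ now runs over all sets of $k$-subsets of $[n]$. The coefficients agree for $|S|\le1$. With $\lambda=(r-1)/p^2$, Theorem~\ref{bonami} gives the inequality in
\begin{equation}\label{ZZ}
\|Z-Z_0\|_r^2\le\sum_{|S|\ge2}\lambda^{|S|}\big(\alpha(S)-\beta^{|S|}\big)^2=O(s^2/n).
\end{equation}
We now prove the estimate on the right. We use that the falling factorial satisfies $(n)_v\ge(n/\ee)^v$ and $(n)_v\ge n^v(1-v^2/n)$ for $v\le n$.

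{\bf Sets that are not matchings.} Such a set contains two intersecting edges. So the sum of $\lambda^{|S|}\beta^{2|S|}$ over these sets is $O(N^2/n)\lambda^2\beta^4\exp(\lambda\beta^2N)=O(s^4/n)$.

By symmetry, the sum of $\lambda^{|S|}\alpha(S)^2$ over non-matchings equals the sum of $\lambda^{|S|}\alpha(S)$ over non-matchings $S\subseteq H_n$. Since the degrees are bounded, a connected $k$-graph on $v$ vertices has at most $e_nC^v$ embeddings into $H_n$, and $H_n$ has at most $e_nC^v$ connected edge sets covering $v$ vertices. If the components of $S\subseteq H_n$ have $v_1,v_2,\dots$ vertices, then $\lambda^{|S|}\alpha(S)\le\prod_ie_n(C/n)^{v_i}$. Some component has more than $k$ vertices, so the sum is at most
\[
\Big(\sum_{v>k}e_n^2(C/n)^v\Big)\exp\Big(\sum_{v\ge k}e_n^2(C/n)^v\Big)=O(s^2/n).
\]

{\bf Matchings.} Let $S$ be a matching with $j\ge2$ edges, and let $M_j$ be the number of ordered $j$-tuples of disjoint edges of $H_n$. Then
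\[
\frac{\alpha(S)}{\beta^j}=\frac{M_j}{e_n^j}\cdot\frac{((n)_k)^j}{(n)_{kj}} .
\]
The first factor lies in $[1-j^2k\Delta/e_n,1]$ and the second in $[1,1+C^j/n]$. Hence $|\alpha(S)-\beta^j|\le(C\beta)^j/e_n$. The matchings therefore contribute at most $e_n^{-2}\sum_{j\ge2}(C\beta^2N)^j/j!=O(s^2/N)$. This proves \eqref{ZZ}.

{\bf Taking logarithms.} We have $\sum_e\beta\xi_e/p=sE_n^*$ and $\xi_e^2=p(1-p)+(1-2p)\xi_e$. Taylor's formula gives
\[
\log Z_0=sE_n^*-s^2/2+O(\beta s|E_n^*|+\beta s^2).
\]
Also $\|E_n^*\|_r=O(1)$, and $\E Z_0^{-r}=(1+O(\beta^2))^N=O(1)$ for every fixed $r$. By \eqref{ZZ} and H\"older's inequality, $\|Z/Z_0-1\|_r=O(s/\sqrt n)$ for every fixed $r$.

When $|Z/Z_0-1|\le1/2$ we have $X_n\ge1$ and $|Y_n-\log\E X_n-\log Z_0|\le2|Z/Z_0-1|$. The complementary event has probability smaller than any fixed power of $1/n$, and the left side is always $O(n\log n)$. Hence $\|\widetilde Y_n-E_n^*\|_r=O(n^{-1/2})$.

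If $k\ge3$, then $s=O(n^{-1/2})$. Theorem~\ref{bonami} gives $\|Z_0-1-sE_n^*\|_r=O(s^2)$, so $\|(Z-1)/s-E_n^*\|_r=O(n^{-1/2})$ by \eqref{ZZ}. The case $r=2$ shows $\sqrt{\Var Z}=(1+O(n^{-1/2}))s$. Thus $\|X_n^*-E_n^*\|_r=O(n^{-1/2})$.

Taking $r=4$, the Borel--Cantelli lemma shows that these differences tend to $0$ almost surely. Finally, $\pm E_n^*$ satisfies the LIL along the progression. The upper bound is classical. For the lower bound, apply Lemma~\ref{lem:lower} with $H$ a single edge, where $\kappa(t,n)\asymp(t/n)^k$, to times $n_j=K^j+O(1)$, $J<j\le2J$, in the progression. \qed

\begin{remark}\label{rem:bip}
The same proof applies to perfect matchings in the random subgraph of $K_{n,n}$. There $N=n^2$, $\beta=1/n$ and $s^2=(1-p)/p$. Moreover $\alpha(S)=1/(n)_j$ if $S$ is a matching with $j$ edges, and $\alpha(S)=0$ otherwise.
\end{remark}

\section{The monotone decomposition}\label{sec:decomp}

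\begin{proof}[Proof of Lemma~\ref{lem:decomp}]
For a non-empty edge set $F\subseteq H$ and an injection $x:V(F)\to[n]$, put
\[
\widetilde g_{F,n}(x)=\sum_z\prod_{e\in H\setminus F}q(\max z(e)),
\]
where $z$ runs over all extensions $V(H)\to[n]$ of $x$, injective or not. We first show that
\begin{equation}\label{shift}
\widetilde g_{F,n}(x)\lesssim g_n(x(F)).
\end{equation}
Given $z$, treat the vertices $v\notin V(F)$ in a fixed order. Move $v$ to the largest integer that is at most $\max\{z(v),h\}$ and is not used by $V(F)$ or by a vertex already treated. The result is an injection into $[n]$. Each vertex moves by less than $h$, so each injection arises $O(1)$ times. Each factor $q(\max z(e))$ is multiplied by at least $q_h$. This proves \eqref{shift}.

Conversely, $g_n(S)$ is at most a bounded sum of terms $\widetilde g_{F,n}(x)$. Such a term does not decrease when $x$ is replaced by the injection onto $[v(F)]$ with the same relative order. By \eqref{shift},
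\[
\|g_n\|_\infty\lesssim\max_{V(S)\subseteq[h]}g_n(S)\lesssim\sigma_n\sqrt{\kappa(h,n)}\lesssim\sigma_n .
\]

We turn to the decomposition. Start from
\[
\aut(H)\,g_n(S)=\sum_F\ \sum_{z:\,z(F)=S}\ \prod_{e\in H\setminus F}p_{\max z(e)},
\]
where $z:V(H)\to[n]$ is injective. Split the sum according to $\tau=(F,\prec)$, where $\prec$ is the linear order that $z$ induces on $V(H)$. Let $\mathcal T$ be the set of all such pairs.

Fix $\tau$ and $S$. The restriction $x$ of $z$ to $V(F)$ must be the order-preserving bijection onto $V(S)$. If there is no such bijection taking $F$ to $S$, put $w_{\tau,n}^\pm(S)=0$ for all $n$. Otherwise let $v_1\prec\dots\prec v_l$ be the vertices outside $V(F)$, and put $y_i=z(v_i)$. Then $y$ lies in
\[
\Omega_n=\{y:1\le y_1<\dots<y_l\le n\},
\]
which is a single point if $l=0$. Let $x_i^-$ and $x_i^+$ be the images of the nearest vertices of $V(F)$ before and after $v_i$, with values $0$ and $\infty$ if there are none. The indicator that $z=(x,y)$ is injective and induces $\prec$ is
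\[
\prod_{i=1}^l\big(\ind[y_i>x_i^-]-\ind[y_i\ge x_i^+]\big)=\chi_x^+(y)-\chi_x^-(y),
\]
where $\chi^\pm_x$ collects the terms of sign $\pm$ in the expansion of the product. Both functions are non-decreasing in $y$, and $0\le\chi_x^-\le\chi_x^+\le2^h$.

Put $u(t)=p_t/q_t$, so that $1\lesssim u(t)\le1$. Let $c(v)$ be the number of edges of $H\setminus F$ whose $\prec$-last vertex is $v$. For $e\in H\setminus F$, let $x_e$ and $y_e$ be the largest values of $z$ on $e\cap V(F)$ and on $e\setminus V(F)$, with $\max\emptyset=0$. When $z$ induces $\prec$, its weight $\prod_{e\in H\setminus F}p_{\max z(e)}$ equals $\pi(y)\varphi_x(y)$, where
\[
\pi(y)=\prod_{i=1}^lu(y_i)^{c(v_i)}\prod_{e\in H\setminus F}q(y_e),\qquad
\varphi_x(y)=\prod_{v\in V(F)}u(x(v))^{c(v)}\prod_{e\in H\setminus F}\min\Big\{1,\frac{q(x_e)}{q(y_e)}\Big\}.
\]
We use these formulas for all $y\in\Omega_n$. The function $\varphi_x$ takes values in $[0,1]$ and is non-decreasing in $y$. The function $\pi$ does not depend on $x$. It is a product of functions of single coordinates, since each $y_e$ is a fixed coordinate of $y$ or is $0$.

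Let $\nu_n$ be the probability measure on $\Omega_n$ proportional to $\pi$, and define
\[
D_{\tau,n}=\frac1{\aut(H)}\sum_{y\in\Omega_n}\pi(y),\qquad
w^\pm_{\tau,n}(S)=\ind[V(S)\subseteq[n]]\ \E_{\nu_n}\big[\chi^\pm_x\varphi_x\big].
\]
The identity for $g_n$ and the bounds $0\le w^-\le w^+\le2^h$ hold by construction.

The set $\Omega_{n+1}$ is a distributive lattice under coordinatewise minimum and maximum, and $\nu_{n+1}$ satisfies the hypothesis of Theorem~\ref{fkg} with equality. The measure $\nu_n$ is $\nu_{n+1}$ conditioned on the down-set $\Omega_n$. Hence the mean of a non-decreasing function under $\nu_n$ is at most its mean under $\nu_{n+1}$. So $w^\pm_{\tau,n}(S)$ is non-decreasing in $n$.

Finally, $\sum_y\pi(y)\varphi_x(y)\le\widetilde g_{F,n}(x)$, so \eqref{shift} gives $D_{\tau,n}w^+_{\tau,n}\lesssim g_n$. If $x$ maps onto $[v(F)]$, then $\varphi_x\gtrsim1$, and the same inequality gives $D_{\tau,n}\lesssim\|g_n\|_\infty$.
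\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:max}]
Subtracting $a_1$, we may assume $a_1=0$ and $a_N=b$. By symmetrization it suffices to bound $\max_j|W_j|$, where $W_j=\sum_Sa_j(S)\epsilon_S\eta_S$ and $\eta_S=\prod_{e\in S}\eta_e$. Condition on $\eta$ and put $u_j=\sum_Sa_j(S)^2\eta_S$. For $i<j$ we have $(a_j-a_i)^2\le a_j^2-a_i^2$, so Theorem~\ref{bonami} gives $\E_\epsilon|W_j-W_i|^r\lesssim(u_j-u_i)^{r/2}$. By Theorem~\ref{moricz},
\[
\E\max_j|W_j|^r\lesssim\E u_N^{r/2}\lesssim\sum_{S_1,\dots,S_{r/2}}p^{S_1\cup\dots\cup S_{r/2}}\prod_ib(S_i)^2 .
\]
Sum over the sets in reverse order. Given the earlier sets, there are $O(1)$ choices for the intersection $T$ of $S_i$ with their union. The sum over $S_i$ contributes at most $\|b\|^2$ if $T=\emptyset$, and at most $(b^2)^\uparrow(T)$ otherwise.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:normal}]
Put $\theta=\|a\|_\infty^{1/3}$, and call $T$ heavy if $a^\uparrow(T)>\theta$. The restriction $a'$ of $a$ to the sets that contain a heavy set satisfies
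\[
\|a'\|^2\le\theta^3\sum_{T\text{ heavy}}a^\uparrow(T)p^T\le\theta^2\|a^\uparrow\|^2 .
\]
Write $Z=\sum_Sa(S)\zeta_S$, with independent centered gaussians $\zeta_S$ of variance $\E\xi_S^2$. Replacing $a$ by $a-a'$ changes each of $\E f(I(a))$ and $\E f(Z)$ by at most $\theta\|a^\uparrow\|$. It therefore suffices to prove the bound $O(\theta\|a^\uparrow\|^2)$ under the assumption $\|a^\uparrow\|_\infty\le\theta$.

Let $Y=I(a)$, with covariance matrix $\Sigma$. Write $S\sim S'$ if $S\cap S'\ne\emptyset$, and put $U_S=\sum_{S'\sim S}a(S')\xi_{S'}$. Let $\phi\in C^3(\mathbb R^J)$ have third derivative of norm at most $1$. Since $Y-U_S$ is independent of $\xi_S$,
\begin{align*}
\E[Y\cdot\nabla\phi(Y)]&=\sum_{S\sim S'}\int_0^1\E\big[\xi_S\xi_{S'}\,a(S)^{\mathsf T}\nabla^2\phi(Y-uU_S)\,a(S')\big]\,\mathrm du,\\
\E\operatorname{tr}(\Sigma\nabla^2\phi(Y))&=\sum_{S\sim S'}\E[\xi_S\xi_{S'}]\ \E\big[a(S)^{\mathsf T}\nabla^2\phi(Y)\,a(S')\big].
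\end{align*}
The right sides become equal if the argument of $\nabla^2\phi$ is replaced in both by $Y-U_{S\cup S'}$, which is independent of $\xi_S\xi_{S'}$. Since $\E|\xi_e|^j\le2p_e$ for $j\ge1$, the cost of this replacement is at most a constant times
\[
\sum_{S\sim S'}\ \sum_{S''\sim S\cup S'}|a(S)||a(S')||a(S'')|\,p^{S\cup S'\cup S''}
\lesssim\theta\sum_{S\sim S'}|a(S)||a(S')|\,p^{S\cup S'}\le\theta\|a^\uparrow\|^2 .
\]
Finally, put $f_u(y)=\E f(\sqrt u\,y+\sqrt{1-u}\,Z)$. Its third derivative has norm at most $u^{3/2}$. Gaussian integration by parts gives
\[
\E f(Y)-\E f(Z)=\int_0^1\frac1{2u}\,\E\big[Y\cdot\nabla f_u(Y)-\operatorname{tr}(\Sigma\nabla^2f_u(Y))\big]\,\mathrm du=O(\theta\|a^\uparrow\|^2).\qedhere
\]
\end{proof}

\end{document}
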